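\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Fp}{\mathbb F_p}
\newcommand*{\Sph}{\mathbb S}
\newcommand*{\K}{\textup K}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\KU}{\textup{KU}}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\bK}{\mathbf K}
\newcommand*{\bH}{\mathbf H}
\newcommand*{\bR}{\mathbf R}
\newcommand*{\br}{\mathbf r}
\newcommand*{\bt}{\mathbf t}
\newcommand*{\Tri}{\mathfrak T}
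\newcommand*{\Abel}{\mathfrak A}
\newcommand*{\Ideal}{\mathfrak I}
\newcommand*{\Boot}{\mathfrak B}
\newcommand*{\Der}{\mathfrak D}
\newcommand*{\Class}{\mathfrak M}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cP}{\mathcal P}
\newcommand*{\cQ}{\mathcal Q}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title[Obstruction classes and chain complexes]{Obstruction classes and the optimal range for classifying up to equivariant KK-equivalence by chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We extend Meyer's formula for obstruction classes to objects with
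  projective resolutions of any length.  Then we refine K-theory and the
  obstruction class to a \(\Z/2\)-graded chain complex.  This classifies the
  \(\Cst\)-algebras in the bootstrap class with finitely generated K-theory
  over all finite spaces of cohomological dimension~\(2\), and likewise for
  actions of~\(\Z^2\).  If the primes below~\(p\) are inverted, the
  classification holds up to dimension \(2p-2\) for finitely generated
  K-theory and up to dimension \(2p-3\) for arbitrary K-theory.  We prove that
  both bounds are optimal for finite spaces.  We also find the optimal range
  in which all diagrams of groups occur as K-theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Bentmann and Meyer~\cite{BM} classify the objects of a triangulated category
that have a projective resolution of length~\(2\).  Their invariant, which
goes back to Bousfield~\cite{Bousfield} and Wolbert~\cite{Wolbert}, consists
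of a module~\(M\) and an obstruction class in \(\Ext^2(\Sigma M,M)\).
Meyer~\cite{Meyer} computes this class for a quotient of two objects with
resolutions of length~\(1\).  He also relates it to a classification by
diagrams in Kasparov theory, which applies to \(\Cst\)-algebras over unique
path spaces and to actions of~\(\Z\).  Over other finite spaces, or for
actions of~\(\Z^2\), longer resolutions occur.  Here we remove the hypotheses
on the length from Meyer's formula, and we determine how far the
classification extends.

We explain the results for a finite \(T_0\)-space~\(X\).  Let~\(U_x\) be the
minimal open neighbourhood of \(x\in X\).  For a \(\Cst\)-algebra~\(A\)
over~\(X\), the groups \(\K_*(A(U_x))\) form a \(\Z/2\)-graded module~\(F(A)\)
over the incidence algebra~\(\Z X\).  Let \(\dim X\) be the Hochschild
cohomological dimension of~\(\Z X\).  Unique path spaces have \(\dim X\le1\).
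For them, a module with an obstruction class is the same as a \(\Z/2\)-graded
chain complex of \(\Z X\)-modules up to quasi-isomorphism.  In higher
dimensions, a chain complex carries more information, and this information is
needed (Example~\ref{exa:diamond}).  So one would like to attach to each~\(A\)
in the bootstrap class a chain complex~\(C(A)\) with homology~\(F(A)\).  All
complexes should occur, and a map \(F(A)\to F(B)\) should lift to
\(\KK^X_0(A,B)\) exactly when it lifts to the derived category.  We call this
a \emph{classification by chain complexes}.

Let \(\Lambda\subsetneq\Q\) be a subring, and let~\(p\) be the least prime
that is not invertible in it.  The main case is \(\Lambda=\Z\), \(p=2\).
Theorem~\ref{the:classify} gives a classification by chain complexes, and
shows that all modules occur as~\(F(A)\), in the following ranges:
\begin{center}
  \smallskip
  \begin{tabular}{lcc}
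    K-theory groups & classification & all modules occur\\\hline
    countable \(\Lambda\)-modules & \(\dim X\le 2p-3\) & \(\dim X\le 2p-2\)\\
    sums of cyclic \(\Lambda\)-modules & \(\dim X\le 2p-2\) & \(\dim X\le 2p-1\)
  \end{tabular}
  \smallskip
\end{center}
Theorem~\ref{the:optimal} shows that \emph{all four bounds are optimal for
every~\(\Lambda\)}.

Thus objects with finitely generated K-theory are classified, without
inverting any prime, if \(\dim X\le2\).  This covers all spaces with at most
five points and all products of two unique path spaces.  Every finite space is
covered once finitely many primes are inverted.  For arbitrary K-theory, in
contrast, the classification breaks down for some space of dimension~\(2\).
Torsion-free groups of finite rank suffice to show this.  The positive results
also hold for group actions, with the cohomological dimension of the group in
place of \(\dim X\).  We do not prove optimality for groups.  Nor do we decide
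which individual spaces beyond the bounds admit such a classification.

The proofs compare modules over the K-theory spectrum~\(\KU\) with chain
complexes.  The homotopy categories are equivalent, and
Patchkoria~\cite{Patchkoria} shows that there is a triangulated equivalence
after localising at an odd prime.  The strongest general result is the proof
of Franke's conjecture by Patchkoria and Pstr\k{a}gowski~\cite{PP}.  It gives
an equivalence of homotopy \(1\)-categories for~\(\KU\) and of homotopy
\((2p-3)\)-categories for its Adams summand at~\(p\).  We reach the level
\(2p-3\) for \(\KU\otimes\Lambda\) itself and show that it is optimal.  The
main new point is that one more level is available for finitely generated
modules, also at the prime~\(2\).  Our counterexamples rest on a Steenrod
operation, as does Carlsson's solution of Steenrod's problem~\cite{Carlsson}.
They also use rigid torsion-free groups in the manner of Corner~\cite{Corner}.

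Section~\ref{sec:obstruction} defines and computes the obstruction class in
general.  Section~\ref{sec:diagrams} passes from \(\Cst\)-algebras to diagrams
of spectra, and Section~\ref{sec:compare} compares these spectra with chain
complexes.  The classification theorem is proven in
Section~\ref{sec:classify} and its optimality in Section~\ref{sec:optimal}.

\section{Computation of the obstruction class}
\label{sec:obstruction}

Let~\(\Tri\) be a triangulated category with countable direct sums and
let~\(\Ideal\) be a stable homological ideal with enough projective objects.
Let \(F\colon\Tri\to\Abel\) be the universal \(\Ideal\)-exact functor
(see~\cite{MN:Homology}).  Projective resolutions in~\(\Abel\) lift
to~\(\Tri\), and \(\Tri(P,B)\cong\Hom(FP,FB)\) if~\(P\) is projective.  As
in~\cite{BM}, we assume \(\Abel=\Abel_+\times\Abel_-\), where the suspension
exchanges the factors.

An object~\(B\) is \emph{split} if it is given with a decomposition
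\(B^+\oplus B^-\) such that \(F(B^\pm)\in\Abel_\pm\).  Projective objects
split.  An arrow~\(\varphi\) between split objects is the sum of a diagonal
part~\(\varphi^0\) and an off-diagonal part~\(\varphi^1\), and
\(F(\varphi^1)=0\).  So arrows from projective to split objects are diagonal.
For an arrow \(d\colon P'\to P\) between projective objects, let
\[
P'\xrightarrow{d}P\xrightarrow{j}D(d)\xrightarrow{k}\Sigma P'
\]
be the direct sum of exact triangles for \(d^+\) and~\(d^-\).  Let~\(B\) be
split.  Then \(\Tri(\Sigma P'^\pm,B^\pm)=0\).  Hence any \(a\colon P\to B\)
with \(ad=0\) has a \emph{unique} diagonal extension \(D(d)\to B\).

We recall the class \(e(\psi)\in\Ext^1(\Sigma FB,FB')\) of an arrow
\(\psi\in\Ideal(B,B')\).  Take a projective resolution \(Q_\bullet\to B\) and
extend the augmentation to \(g\colon D(Q_1\to Q_0)\to B\).  Then \(\psi g=vk\)
for some \(v\colon\Sigma Q_1\to B'\).  This is a cocycle because \(F(\psi)=0\),
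and it represents~\(e(\psi)\).  For resolutions of length~\(1\), this is the
identification in the Universal Coefficient Theorem.  Now let
\(a\colon D(d)\to B\) be any arrow.  Lift~\(aj\) to a map of complexes
\(\Phi_0\colon P\to Q_0\), \(\Phi_1\colon P'\to Q_1\), and let~\(\Phi\) be an
induced map of cones.  Then \(a-g\Phi\) factors through the projective
object~\(\Sigma P'\), so that~\(\psi\) annihilates it.  Therefore,
\begin{equation}
  \label{eq:e_natural}
  \psi a=v\circ\Sigma\Phi_1\circ k.
\end{equation}

Let~\(A\) be any object, with a projective resolution
\[
\dotsb\to P_2\xrightarrow{d_2}P_1\xrightarrow{d_1}P_0\xrightarrow{\varepsilon}A.
\]
Let \(c\colon D(d_2)\to P_0\) be the diagonal extension of~\(d_1\).  Since
\(\varepsilon cj=0\), there is an arrow
\begin{equation}
  \label{eq:def_u}
  u\colon\Sigma P_2\to A\qquad\text{with}\qquad uk=-\varepsilon c.
\end{equation}
It is unique up to arrows that factor through~\(\Sigma d_2\).

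\begin{lemma}
  The arrow~\(u\) is a cocycle.  Its class
  \(\delta(A)\in\Ext^2(\Sigma FA,FA)\) is independent of the choices, and
  \(F(f)\circ\delta(A)=\delta(A')\circ\Sigma F(f)\) for all
  \(f\colon A\to A'\).
\end{lemma}

\begin{proof}
  Write \(\Sigma d_3=kw\) with a diagonal arrow~\(w\).  Then \(cw=0\) because
  \(\Tri(\Sigma P_3^\pm,P_0^\pm)=0\).  So \(u\circ\Sigma d_3=0\).  Lift~\(f\)
  to a chain map~\((f_i)\) and choose a diagonal map of cones
  \(f_D\colon D(d_2)\to D(d_2')\).  Uniqueness of diagonal extensions gives
  \(c'f_D=f_0c\).  Hence \(u'\circ\Sigma f_2\circ k=fuk\).  This is the
  asserted naturality.  For \(f=\mathrm{id}\), it shows that \(\delta(A)\) is
  well defined.
\end{proof}

We call \(\delta(A)\) the \emph{obstruction class} of~\(A\).

\begin{theorem}
  \label{the:formula}
  Let \(B_1\xrightarrow{\varphi}B_0\xrightarrow{\rho}A\) be arrows with
  \(\rho\varphi=0\) that induce an extension \(FB_1\into FB_0\prto FA\), and
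  let \(B_0\) and~\(B_1\) be split.  Then
  \[
  \delta(A)=\partial\bigl(F(\rho)\circ e(\varphi^1)\bigr),
  \]
  where \(\partial\colon\Ext^1(\Sigma FB_1,FA)\to\Ext^2(\Sigma FA,FA)\) is the
  boundary map.
\end{theorem}

\begin{proof}
  Choose \(a_i\colon P_i\to B_i\) with \(\rho a_0=\varepsilon\) and
  \(\varphi a_1=a_0d_1\).  Then \(a_1d_2=0\) because \(F(\varphi)\) is monic.
  Let \(a\colon D(d_2)\to B_1\) be the diagonal extension of~\(a_1\).  Both
  \(\varphi^0a\) and~\(a_0c\) are diagonal extensions of~\(a_0d_1\), so they
  are equal.  Apply~\eqref{eq:e_natural} to \(\psi=\varphi^1\) to get
  \[
  uk=-\rho a_0c=-\rho\varphi^0a=\rho\varphi^1a=\rho v\circ\Sigma\Phi_1\circ k.
  \]
  So \(\rho v\circ\Sigma\Phi_1\) represents~\(\delta(A)\).  Here
  \((\Phi_0,\Phi_1)\) is the beginning of a chain map
  \(P_{\bullet+1}\to Q_\bullet\) over~\(a_1\).  Composing with such a chain
  map is the definition of~\(\partial\).
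\end{proof}

Suppose that~\(A\) lies in the localising subcategory generated by the
projective objects and has a resolution of length~\(2\).  Then the fibre of
\(P_0\to A\) splits, and the theorem for this fibre is the definition of the
obstruction class in~\cite{BM}.  So the two classes agree.  If \(B_0\)
and~\(B_1\) have resolutions of length~\(1\), we recover
\cite[Theorem~3.2]{Meyer}.

Let~\(C\) be a \(\Z/2\)-graded chain complex of modules, viewed in the derived
category.  Denote its cycles, boundaries and homology by \(Z\), \(B\)
and~\(H\).  Lift~\(\varepsilon\) to~\(Z\) and write \(\varepsilon d_1\) as the
boundary of an odd map \(h\colon P_1\to C\).  Then \(u=\pm hd_2\).  So
\(\delta(C)\) is, up to a universal sign, the Yoneda class of
\begin{equation}
  \label{eq:Yoneda}
  0\to H\to C/B\to\Sigma Z\to\Sigma H\to0.
\end{equation}

\section{Diagrams of K-theory spectra}
\label{sec:diagrams}

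Let~\(J\) be one of the following two kinds of category.  The first is a
finite \(T_0\)-space~\(X\), with an arrow \(x\to y\) if
\(U_x\subseteq U_y\).  Every finite partially ordered set is of this form.
Here \(\Boot^J\subseteq\KK^X\) is the bootstrap class
of~\cite{MN:Bootstrap}, generated by the one-dimensional algebras~\(i_x\C\).
The second is a countable group~\(G\), viewed as a category with one object.
Here \(\Boot^J\subseteq\KK^G\) is the localising subcategory generated
by~\(\mathrm C_0(G)\).  If~\(G\) is amenable and torsion-free, it consists of
all actions on \(\Cst\)-algebras in the usual bootstrap class
\cite{HK,MN:BC}.  In both cases, K-theory is a \(\Z/2\)-graded
\(J\)-module~\(F(A)\), that is, a functor from~\(J\) to \(\Z/2\)-graded
Abelian groups.  Section~\ref{sec:obstruction} applies to \(\Ideal=\ker F\).

We use \(\infty\)-categories as in~\cite{HA}.  We write \(\Map\) for mapping
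spaces and \(\map\) for mapping spectra.  The following result is essentially
due to Bentmann~\cite{Bentmann}; see also~\cite{Bunke}.

\begin{proposition}
  \label{pro:spectra}
  The category~\(\Boot^J\) is equivalent to the homotopy category of those
  functors \(J\to\Mod_\KU\) that have countable homotopy groups.  The
  equivalence turns~\(F\) into~\(\pi_*\).
\end{proposition}

\begin{proof}
  Apply the K-theory spectrum functor of~\cite{DEKM} to the diagram of ideals
  or to the group action.  Equivalences of diagrams are detected pointwise.
  So the resulting functor is homotopy invariant, stable and split exact, and
  it factors through equivariant Kasparov theory.  It preserves mapping cone
  triangles and countable direct sums.  It maps the generators of~\(\Boot^J\)
  to the free diagrams on~\(\KU\).  On both sides, these objects represent the
  groups \(F(A)_x\).  Hence the functor is fully faithful on~\(\Boot^J\).  Its
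  image consists of the diagrams built from countably many free cells, which
  are those with countable homotopy groups.
\end{proof}

A \emph{bimodule} is a functor~\(E\) from \(J^{\mathrm{op}}\times J\) to
Abelian groups.  Its Hochschild--Mitchell cohomology \(H^*(J;E)\) is computed
by cochains that assign an element of \(E(x_0,x_m)\) to each non-degenerate
simplex \(x_0\to\dotsb\to x_m\).  Let \(\dim J\) be the least~\(d\) such that
\(H^m(J;E)=0\) for all \(m>d\) and all~\(E\).  For a group, this is its
cohomological dimension.

For a partially ordered set, filter the cochains by the pair \((x_0,x_m)\).
The pairs with \(x_0<x_m\) contribute the reduced cohomology of the open
interval between \(x_0\) and~\(x_m\), shifted up by~\(2\).  So
\(\dim J\le1\) for unique path spaces.  And \(\dim J\le2\) if all open
intervals have contractible components.  This happens for products of two
unique path spaces and for spaces with at most five points.  If all chains
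in~\(J\) have at most \(d+1\) elements, then \(\dim J\le d\).

Let~\(\cC\) be a stable \(\infty\)-category.  Its homotopy
\(n\)-category~\(h_n\cC\) has the mapping spaces
\(\tau_{\le n-1}\Map(A,B)\).  Let \(\sk_mJ\) be the \(m\)-skeleton of the
nerve of~\(J\).  A functor \(J\to h_n\cC\) lifts to a functor
\(\sk_{n+1}J\to\cC\).  Conversely, any functor \(\sk_{n+1}J\to\cC\) induces a
functor \(J\to h_n\cC\), which depends only on its restriction
to~\(\sk_nJ\).

We use the obstruction theory of Dwyer, Kan and Smith~\cite{DKS} in the
following form.  Let \(A\colon\sk_mJ\to\cC\) with \(m\ge2\), and
let~\(\sigma\) be an \((m+1)\)-simplex from~\(x\) to~\(y\).  The restriction
of~\(A\) to~\(\partial\sigma\) defines a class
\[
o_A(\sigma)\in\pi_{m-1}\Map(A_x,A_y),
\]
which vanishes if and only if~\(A\) extends over~\(\sigma\).  The
cochain~\(o_A\) is a cocycle.  It may be changed by any coboundary by
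modifying~\(A\) on the \(m\)-simplices.  A natural transformation
\(f\colon A|_{\partial\sigma}\to B|_{\partial\sigma}\) gives
\begin{equation}
  \label{eq:o_natural}
  f_y\circ o_A(\sigma)=o_B(\sigma)\circ f_x.
\end{equation}

\begin{lemma}
  \label{lem:truncate}
  Let \(n\ge1\).  The functor between the homotopy categories of
  \(\Fun(J,\cC)\) and \(\Fun(J,h_n\cC)\) is essentially surjective if
  \(\dim J\le n+1\), full if \(\dim J\le n\), and faithful if \(\dim J<n\).
\end{lemma}

\begin{proof}
  A functor to~\(h_n\cC\) lifts over \(\sk_{n+1}J\).  The obstructions to
  extending it further lie in \(H^m(J;-)\) with \(m\ge n+2\).  This gives the
  first claim.  Mapping spaces in functor categories are ends.  So it remains
  to take the end of the fibre sequence
  \[
  \tau_{\ge n}\map(A_x,B_y)\to\tau_{\ge0}\map(A_x,B_y)\to
  \tau_{[0,n-1]}\map(A_x,B_y).
  \]
  The spectral sequence \(H^s(J;\pi_t)\Rightarrow\pi_{t-s}\) has finitely many
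  columns.  It shows that the end of the first term has homotopy groups only
  in degrees \(\ge n-\dim J\).  The long exact sequence gives the other two
  claims.
\end{proof}

\section{Comparison of K-theory spectra and chain complexes}
\label{sec:compare}

From now on, \(\Lambda\subsetneq\Q\) is a subring, \(\Pi\) is the set of
primes not invertible in~\(\Lambda\), \(p=\min\Pi\), and \(q=2p-2\).  We treat
two cases at the same time:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\Class\) is the class of countable \(\Lambda\)-modules and
  \(n=2p-3\);
\item \(\Class\) is the class of countable direct sums of cyclic
  \(\Lambda\)-modules and \(n=2p-2\).
\end{enumerate}
The class in~(b) contains all finitely generated \(\Lambda\)-modules.

Let \(\bK=\KU\otimes\Lambda\), and let~\(\bH\) be the Eilenberg--Mac Lane ring
spectrum of \(\Lambda[\beta^{\pm1}]\) with \(|\beta|=2\).  Both are
\(E_\infty\)-rings with homotopy ring \(\Lambda[\beta^{\pm1}]\).  Modules
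over~\(\bH\) are the same as \(\Z/2\)-graded chain complexes of
\(\Lambda\)-modules.  The letter~\(\bR\) stands for \(\bK\) or~\(\bH\),
and~\(\br\) for its connective cover.  An \(\bR\)-module is determined up to
equivalence by its homotopy groups.  Let \(\Mod_\bR^\Class\) consist of the
modules with homotopy groups in~\(\Class\).

\begin{theorem}
  \label{the:compare}
  In both cases, there is an equivalence
  \(h_n\Mod_\bK^\Class\simeq h_n\Mod_\bH^\Class\) that commutes
  with~\(\pi_*\).
\end{theorem}

The rest of this section proves this.  We shall describe the connective covers
of the mapping spectra for both rings as base changes from one common ring.
The idea is to replace each prime~\(\ell\) by a variable~\(z_\ell\).  The
resulting grading separates Hom from Ext in a way that is compatible with
composition.

\subsection{A common base ring}

Let \(\Sph[z_\ell]\) be the monoid ring of~\(\mathbb N\) over the sphere
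spectrum, and let \(\Sph[z]=\bigotimes_{\ell\in\Pi}\Sph[z_\ell]\).  Let
\(\Sph[\beta]\to\Sph[\beta^{\pm1}]\) be Lurie's graded \(E_2\)-rings with
underlying spectra \(\bigoplus_{m\ge0}\Sph^{2m}\) and
\(\bigoplus_{m\in\Z}\Sph^{2m}\).  The \(E_2\)-rings \(\Sph[z_\ell]\) and
\(\Sph[\beta]\) have cell decompositions with only even cells.  Hence any
element of degree \(0\) or~\(2\) in an \(E_2\)-ring with even homotopy groups
is the image of the generator under an \(E_2\)-map from \(\Sph[z_\ell]\) or
\(\Sph[\beta]\), respectively (see \cite{Rotation} and
\cite[Section~3]{ABM}).  Put
\[
\mathbf B_+=\Sph[\beta]\otimes\Sph[z],\qquad
\mathbf B=\Sph[\beta^{\pm1}]\otimes\Sph[z].
\]

\begin{lemma}
  \label{lem:base}
  The two \(E_\infty\)-rings \(\tau_{\le q-2}\br\) may be identified with the
  same ring~\(\bt\).  There are \(E_2\)-maps \(\mathbf B_+\to\br\) with
  \(\beta\mapsto\beta\) and \(z_\ell\mapsto\ell\) such that the two composites
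  \(\mathbf B_+\to\bt\) are equivalent.
\end{lemma}

\begin{proof}
  Let~\(\Sph_\Lambda\) be the localised sphere.  The free
  \(E_\infty\)-algebra over it on a class of degree~\(2\) is
  \(\bigoplus_m(\Sph_\Lambda^{2m})_{h\Sigma_m}\).  The summands with
  \(m\ge p-1\) are \(q\)-connective.  The others are \(\Sph_\Lambda^{2m}\)
  because~\(m!\) is invertible and~\(\Sigma_m\) acts with degree~\(1\).  By
  Serre's theorem, \(\pi_i\Sph_\Lambda=0\) for \(0<i<2p-3\).  So the
  \((q-2)\)-truncation~\(\bt\) of this free algebra has the homotopy ring
  \(\Lambda[\beta]/(\beta^{p-1})\).  It maps by an equivalence to both rings
  \(\tau_{\le q-2}\br\).

  Form the pullback \(\tau_{\ge0}\bK\times_\bt\tau_{\ge0}\bH\) of
  \(E_\infty\)-rings.  Its homotopy groups are even because both maps
  to~\(\bt\) are surjective on homotopy groups.  Choose \(E_2\)-maps into it
  from \(\Sph[\beta]\) and \(\Sph[z_\ell]\) that hit \((\beta,\beta)\) and
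  \((\ell,\ell)\).  Since the target is an \(E_\infty\)-ring, their product is
  an \(E_2\)-map on~\(\mathbf B_+\).  Now compose with the two projections.
\end{proof}

\subsection{Finitely generated modules}

Left modules over an \(E_2\)-ring form a monoidal \(\infty\)-category, and
base change along an \(E_2\)-map is monoidal~\cite{HA}.  A lax monoidal
functor may be applied to all mapping objects of an enriched
\(\infty\)-category~\cite{GH}.  We use these facts without further comment.
Let \(\Perf_\bR\) consist of the \(\bR\)-modules with finitely generated
homotopy groups.

\begin{proposition}
  \label{pro:perf}
  There is an equivalence \(h_q\Perf_\bK\simeq h_q\Perf_\bH\) that maps
  \(\Sigma^i\bK\) to \(\Sigma^i\bH\) for \(i=0,1\).
\end{proposition}

\begin{proof}
  We work with spectra graded by \(\Gamma=\Z\times\bigoplus_\Pi\Z\).
  Give~\(\beta\) the weight \((2,0)\) and~\(z_\ell\) the weight
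  \((0,e_\ell)\).  Call the graded \(\Sph[z]\)-modules \(\Sph[z]\) and
  \(\Sph[z]/z_\ell^a\) for \(\ell\in\Pi\), \(a\ge1\) \emph{basic}.  For
  basic~\(P\) and \(i\in\{0,1\}\), let \(P\langle i\rangle\) be \(\Sigma^iP\)
  with the weights raised by \((i,0)\).  Let~\(\cP\) be the category of finite
  direct sums of the \(P\langle i\rangle\), enriched in graded
  \(\Sph[z]\)-modules by the internal Hom.

  The objects of~\(\cP\) are finite \(\Sph[z]\)-modules.  So their mapping
  objects commute with the base change along \(\Sph[z]\to\bR\), where we
  forget the grading.  By the structure theorem for finitely generated
  \(\Lambda\)-modules, every object of \(\Perf_\bR\) is such a base change.
  Thus
  \begin{equation}
    \label{eq:P_Perf}
    \bR\otimes_{\Sph[z]}\cP\simeq\Perf_\bR.
  \end{equation}

  We compute \(N=\cP(P,Q)\) for basic \(P\) and~\(Q\).  It lives in weights
  \((0,w)\).  Let~\(N_+\) be the submodule where all components of~\(w\) are
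  non-negative, and let~\(N_-\) be the quotient.  If \(P=\Sph[z]\), then
  \(N=N_+=Q\).  If \(P=\Sph[z]/z_\ell^a\), then~\(N\) is the fibre of
  \(z_\ell^a\colon Q\to Q'\), where~\(Q'\) is~\(Q\) with the weights lowered
  by \((0,ae_\ell)\).  This map is induced by a map of pointed sets of
  monomials.  It hits exactly the monomials of~\(Q'\) of non-negative weight,
  each of them once.  So~\(N_+\) is spanned by the monomials of~\(Q\) that are
  killed by~\(z_\ell^a\).  And \(\Sigma N_-\) is the quotient of~\(Q'\)
  spanned by the monomials not divisible by~\(z_\ell^a\).  Up to a shift of
  weights, each of \(N_+\) and \(\Sigma N_-\) is therefore zero or a quotient
  of~\(\Sph[z]\) by powers of at most two distinct variables.  Powers of two
  distinct primes are coprime.  Hence, with \(z_\ell\mapsto\ell\),
  \begin{equation}
    \label{eq:discrete}
    \Lambda\otimes_{\Sph[z]}N_+\quad\text{and}\quad
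    \Lambda\otimes_{\Sph[z]}\Sigma N_-\quad
    \text{are concentrated in degree }0.
  \end{equation}

  Now consider the submonoid
  \[
  \Gamma_+=\{(m,w)\in\Gamma: m>0,\text{ or }m=0\text{ and }w\ge0\}.
  \]
  The inclusion of \(\Gamma_+\)-graded spectra into \(\Gamma\)-graded spectra
  is symmetric monoidal.  So its right adjoint, which takes the
  \(\Gamma_+\)-part, is lax symmetric monoidal.  It maps \(\mathbf B\)
  to~\(\mathbf B_+\).  Let~\(\cQ\) be the \(\Gamma_+\)-part of
  \(\mathbf B\otimes_{\Sph[z]}\cP\), and forget the grading.  This category is
  enriched in \(\mathbf B_+\)-modules and does not depend on~\(\bR\).

  The mapping object from \(P\langle i\rangle\) to \(Q\langle j\rangle\) in
  \(\mathbf B\otimes_{\Sph[z]}\cP\) is the sum of the \(\Sigma^mN\) over
  \(m\equiv j-i\bmod2\), where \(\Sigma^mN\) has first weight~\(m\).  So there
  is a cofibre sequence of \(\mathbf B_+\)-modules
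  \begin{equation}
    \label{eq:Q}
    \Sigma^{m_+}\Sph[\beta]\otimes N_+\to
    \cQ(P\langle i\rangle,Q\langle j\rangle)\to
    \Sigma^{m_-}\Sph[\beta]\otimes N_-,
  \end{equation}
  where \(m_+\in\{0,1\}\) and \(m_-\in\{1,2\}\) are congruent to \(j-i\).  In
  particular, both enriched functors
  \[
  \cQ\to\mathbf B\otimes_{\Sph[z]}\cP\leftarrow
  \mathbf B_+\otimes_{\Sph[z]}\cP
  \]
  become equivalences when~\(\beta\) is inverted.  By~\eqref{eq:P_Perf},
  \(\bR\otimes_{\mathbf B_+}\cQ\simeq\Perf_\bR\).

  Let~\(V\) be a mapping object of \(\br\otimes_{\mathbf B_+}\cQ\).  By
  \eqref{eq:discrete} and~\eqref{eq:Q}, \(V\) is connective and \(V/\beta\)
  has homotopy groups only in degrees \(0\) and~\(1\).  Hence
  \(\beta\colon\pi_iV\to\pi_{i+2}V\) is bijective for all \(i\ge0\).  This has
  two consequences.  First, \(V\) is the connective cover of
  \(V[\beta^{-1}]\).  So the \(\infty\)-category underlying
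  \(\br\otimes_{\mathbf B_+}\cQ\) is \(\Perf_\bR\).  Secondly,
  \[
  \bt\otimes_\br V\simeq V/\beta^{p-1}\simeq\tau_{\le q-1}V.
  \]
  So the \(\infty\)-category underlying \(\bt\otimes_{\mathbf B_+}\cQ\) is
  \(h_q\Perf_\bR\).  By Lemma~\ref{lem:base}, it is the same for both choices
  of~\(\bR\).  The object \(\Sph[z]\langle i\rangle\) corresponds
  to~\(\Sigma^i\bR\).
\end{proof}

\subsection{Countable modules}

We pass to infinitely generated modules using truncated Yoneda embeddings, as
in~\cite{PP}.  A \emph{free} module is a direct sum of copies of \(\bR\)
and~\(\Sigma\bR\).

\begin{proof}[Proof of Theorem~\textup{\ref{the:compare}}]
  Let~\(\mathcal F\) be the category of finitely generated free
  \(\bR\)-modules in case~(a), and \(\Perf_\bR\) in case~(b).
  Let~\(\mathcal D\) be the \(\infty\)-category of additive functors from
  \((h_q\mathcal F)^{\mathrm{op}}\) to connective spectra.  It is independent
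  of~\(\bR\) by Proposition~\ref{pro:perf}.  Define
  \[
  \nu\colon\Mod_\bR\to\mathcal D,\qquad \nu A=\tau_{[0,q-1]}\map(-,A).
  \]
  The groups \(\pi_0A\) and~\(\pi_1A\) are the values of \(\pi_0\nu A\) at
  \(\bR\) and~\(\Sigma\bR\).  The functor~\(\nu\) preserves direct sums
  because the objects of~\(\mathcal F\) are compact.  If~\(P\) is a direct sum
  of objects of~\(\mathcal F\), the Yoneda Lemma gives
  \begin{equation}
    \label{eq:nu}
    \Map(\nu P,\nu B)\simeq\tau_{\le q-1}\Map(P,B).
  \end{equation}
  In case~(b), this identifies \(h_q\Mod_\bR^\Class\) with the full
  subcategory of countable direct sums of representable functors
  in~\(\mathcal D\).  This finishes the proof in that case.

  In case~(a), any~\(A\) in \(\Mod^\Class_\bR\) is the cofibre of a map
  \(P_1\to P_0\) of countable free modules that is injective on homotopy
  groups.  Then \(\nu P_1\to\nu P_0\to\nu A\) is a cofibre sequence because it
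  is short exact on homotopy groups.  By~\eqref{eq:nu} and the Five Lemma,
  \(\Map(A,B)\to\Map(\nu A,\nu B)\) is bijective on~\(\pi_i\) for
  \(i\le q-2\).  So \(h_{q-1}\Mod_\bR^\Class\) embeds fully faithfully
  into~\(h_{q-1}\mathcal D\).  By~\eqref{eq:nu}, its image consists of the
  cofibres of those maps between countable sums of representable functors that
  are injective on~\(\pi_0\).  This description does not involve~\(\bR\).
\end{proof}

\section{Classification by chain complexes}
\label{sec:classify}

Let \(\Class\) and~\(n\) be as in (a) or~(b).  Let
\(\Boot^J_\Class\subseteq\Boot^J\) consist of the objects whose K-theory
groups \(F(A)_x\) belong to~\(\Class\).  Let \(\Der^J_\Class\) be the derived
category of \(\Z/2\)-graded chain complexes of \(J\)-modules with homology
groups in~\(\Class\).

\begin{theorem}
  \label{the:classify}
  Let~\(J\) be a finite \(T_0\)-space or a countable group.
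  \begin{enumerate}
  \item Let \(\dim J\le n\).  Each~\(A\) in~\(\Boot^J_\Class\) has a complex
    \(C(A)\) in~\(\Der^J_\Class\) with an isomorphism
    \(H_*(C(A))\cong F(A)\), such that the following holds.  The map
    \(A\mapsto C(A)\) is a bijection on isomorphism classes.  A module map
    \(F(A)\to F(B)\) lifts to an arrow \(A\to B\) in~\(\Boot^J\) if and only
    if it lifts to an arrow \(C(A)\to C(B)\) in~\(\Der^J_\Class\).  If
    \(n\ge2\), then \(\delta(A)=\delta(C(A))\) is the class
    of~\eqref{eq:Yoneda}, up to sign.
  \item If \(\dim J<n\), then~\(C\) is an equivalence of categories.
  \item If \(\dim J\le n+1\), then every \(\Z/2\)-graded \(J\)-module with
    values in~\(\Class\) is isomorphic to \(F(A)\) for some~\(A\)
    in~\(\Boot^J\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition~\ref{pro:spectra}, \(\Boot^J_\Class\) is the homotopy
  category of \(\Fun(J,\Mod_\bK^\Class)\).  And \(\Der^J_\Class\) is the
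  homotopy category of \(\Fun(J,\Mod_\bH^\Class)\).
  Theorem~\ref{the:compare} gives functors
  \[
  \Boot^J_\Class\longrightarrow
  h_1\Fun(J,h_n\Mod_\bK^\Class)\simeq h_1\Fun(J,h_n\Mod_\bH^\Class)
  \longleftarrow\Der^J_\Class.
  \]
  They commute with~\(\pi_*\), which detects isomorphisms in all these
  categories.  If \(\dim J\le n\), then both outer functors are essentially
  surjective and full by Lemma~\ref{lem:truncate}.  Let \(C(A)\) be a complex
  with an isomorphism between its image and that of~\(A\).  This gives~(1),
  except for the claim about~\(\delta\).  If \(\dim J<n\), both functors are
  equivalences, which gives~(2).  For~(3), view the module as a complex with
  zero differential.  Its image in the middle lifts to~\(\Boot^J_\Class\) by
  Lemma~\ref{lem:truncate}.

  Finally, let \(n\ge2\).  Resolve~\(A\) by sums~\(P_i\) of free diagrams on
  \(\bK\) and~\(\Sigma\bK\).  By the universal property of free diagrams,
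  passing to \(\Fun(J,h_n\Mod_\bK)\) replaces each space \(\Map(P_i,B)\) by
  its \((n-1)\)-truncation.  The same holds over~\(\bH\).  So~\(P_\bullet\)
  corresponds to a projective resolution of~\(C(A)\).  The arrow~\(u\)
  in~\eqref{eq:def_u} is a Toda bracket: it is the loop in \(\Map(P_2,A)\)
  formed from a nullhomotopy of~\(\varepsilon d_1\) and the unique diagonal
  nullhomotopy of~\(d_1d_2\).  This uses only the \(1\)-truncations of the
  mapping spaces.  The identification of loops with arrows
  \(\Sigma P_2\to A\) composes with the canonical generators of
  \(\pi_1\Map(\bR,\Sigma\bR)\) and \(\pi_1\Map(\Sigma\bR,\bR)\).  These come
  from~\(\cQ\), so they are preserved as well.  Hence
  \(\delta(A)=\delta(C(A))\).
\end{proof}

For \(\Lambda=\Z\) in case~(a), part~(1) covers the unique path spaces and the
group~\(\Z\), which are treated in \cite{BM,Meyer}.  Case~(b) goes one
dimension further.

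\begin{corollary}
  Consider \(\Cst\)-algebras whose groups \(F(A)_x\) are finitely generated.
  \begin{enumerate}
  \item Let \(\dim X\le2\).  Two separable, nuclear, stable,
    \(\mathcal O_\infty\)-absorbing \(\Cst\)-algebras in~\(\Boot^X\) with
    primitive ideal space~\(X\) are isomorphic over~\(X\) if and only if their
    chain complexes are quasi-isomorphic.
  \item Two pointwise outer \(\Z^2\)-actions on stable Kirchberg algebras in
    the bootstrap class are cocycle conjugate if and only if their chain
    complexes over \(\Z[x^{\pm1},y^{\pm1}]\) are quasi-isomorphic.
  \item Every action of~\(\Z^3\) on the K-theory of such a Kirchberg algebra
    lifts to an action on the algebra.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Take \(\Lambda=\Z\) in case~(b).  For the algebras in~(1), a
  \(\KK^X\)-equivalence lifts to an isomorphism by Kirchberg's theorem
  (see~\cite{Gabe}).  For the actions in~(2), \(\KK^G\)-equivalence is the
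  same as cocycle conjugacy~\cite{GS}.  For~(3), use
  Theorem~\ref{the:classify}.(3) and represent the resulting object by an
  action on a stable Kirchberg algebra \cite[Theorem~2.1]{Meyer:Actions}.
  The Kirchberg--Phillips Theorem identifies this algebra with the given one,
  compatibly with K-theory.
\end{proof}

\begin{example}
  \label{exa:diamond}
  Let \(X=\{0<1\}^2\).  Let \(S_0\) and~\(S_1\) be the even modules with the
  value~\(\Z/2\) at the least and the greatest point, respectively, and~\(0\)
  elsewhere.  Then \(\Ext^m(S_0,S_1)\) is \(\Z/2\) for \(m=2,3\) and vanishes
  otherwise.  The non-zero class in \(\Ext^3\) defines an exact triangle
  \(S_1\to C\to S_0\to\Sigma S_1\) of \(\Z/2\)-graded complexes.  It does not
  split.  It is natural in~\(C\) because \(S_1\to C\) is the inclusion of the
  part at the greatest point.  So \(C\not\cong S_0\oplus S_1\).  Both
  complexes have the homology \(S_0\oplus S_1\), and their obstruction classes
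  vanish for parity reasons.  Thus the pair \((F,\delta)\) is not a complete
  invariant over~\(X\), whereas \(C(A)\) is complete for finitely generated
  K-theory.
\end{example}

\section{Optimality of the range}
\label{sec:optimal}

\begin{theorem}
  \label{the:optimal}
  Let \(\Lambda\subsetneq\Q\) be any subring, and let \(\Class\) and~\(n\) be
  as in \textup{(a)} or~\textup{(b)}.
  \begin{enumerate}
  \item There are a finite \(T_0\)-space~\(X\) with \(\dim X\le n+2\) and an
    \(X\)-module with values in~\(\Class\) that is not of the form~\(F(A)\)
    for any~\(A\) in~\(\Boot^X\).
  \item There are a finite \(T_0\)-space~\(X\) with \(\dim X\le n+1\) and an
    \(X\)-module~\(M\) with values in~\(\Class\) such that, for every~\(A\)
    in~\(\Boot^X\) with \(F(A)\cong M\), some automorphism of~\(M\) does not
    lift to \(\KK^X_0(A,A)\).
  \end{enumerate}
  The modules may be chosen even.  Their values may be chosen torsion-free of
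  finite rank in case~\textup{(a)} and finite in case~\textup{(b)}.
\end{theorem}

Every automorphism of~\(M\) lifts to the complex~\(M\) with zero differential.
So~(2) rules out any classification by chain complexes over~\(X\), however the
complexes \(C(A)\) are defined.

A \(\bK\)-module is \emph{even} if \(\pi_1\) vanishes.  For even modules with
\(\pi_0\) equal to \(U\) and~\(W\), the Universal Coefficient Theorem
identifies~\(\pi_j\) of the mapping space naturally with \(\Hom(U,W)\) for
even~\(j\) and with \(\Ext(U,W)\) for odd~\(j\).  We say that a diagram
\(V\) of \(\Lambda\)-modules on a category~\(Y\) \emph{lifts to~\(h_m\)} if
there is a functor \(Y\to h_m\Mod_\bK\) with even values and \(\pi_0\cong V\).
Every diagram has the analogous property over~\(\bH\).  So the next two lemmas
also show that~\(n\) cannot be increased in Theorem~\ref{the:compare}.

We need two facts about localisations from
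\cite[Section~6.3.7]{Kerodon}.  The last vertex map from the barycentric
subdivision of a simplicial set to that simplicial set is a localisation.  And
every category is a localisation of a partially ordered set; the construction
gives a countable one if the category is countable.  If \(S'\to S\) is a
localisation, then pullback identifies \(\Fun(S,\cC)\) with the full
subcategory of those functors on~\(S'\) that invert all edges inverted
in~\(S\).

\subsection{Diagrams that do not lift}

Let~\(\mathcal L\) be the category of the groups~\(\Z^r\), \(r\ge0\).

\begin{lemma}
  \label{lem:finite}
  There are a finite partially ordered set~\(Y\) and a diagram
  \(L\colon Y\to\mathcal L\) such that \(L/p\) does not lift to~\(h_{q+1}\).
\end{lemma}

\begin{proof}
  Suppose first that the diagram \(\Z^r\mapsto\Fp^r\) on~\(\mathcal L\) has a
  lift \(\Phi\colon\mathcal L\to h_{q+1}\Mod_\bK\).  Then~\(\Phi\) preserves
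  finite direct sums because this may be checked on homotopy groups.  An
  additive functor between additive \(\infty\)-categories induces maps of
  connective mapping spectra.  Since \(\Phi(\Z)\simeq\bK/p\), we get maps of
  spectra
  \[
  H\Z\to\tau_{[0,q]}\map(\bK/p,\bK/p)\to\tau_{[0,q]}(\bK/p)
  \]
  that send \(1\) to \(1\bmod p\).  By the Adams splitting~\cite{Adams}, the
  last spectrum has the direct summand \(\tau_{\le q}k(1)\), where \(k(1)\) is
  connective Morava K-theory.  This summand carries~\(\pi_0\), and it is the
  fibre of the Milnor operation
  \(Q_1\colon H\Fp\to\Sigma^{q+1}H\Fp\).  So~\(Q_1\) annihilates the reduction
  map \(H\Z\to H\Fp\).  This is false: the annihilator of that map is the left
  ideal of the Steenrod algebra generated by the Bockstein, and it does not
  contain~\(Q_1\).

  Now choose a localisation \(L\colon Y_\infty\to\mathcal L\) with a countable
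  partially ordered set~\(Y_\infty\).  A lift of \(L/p\) inverts the arrows
  that~\(L\) inverts, so it would descend to~\(\mathcal L\).  Hence there is
  no such lift.  Write~\(Y_\infty\) as an increasing union of finite
  subsets~\(Y_i\).  The nerve of~\(Y_i\) is finite, and all mapping spaces
  involved have finite homotopy groups.  So the lifts over~\(Y_i\), together
  with their identifications of~\(\pi_0\), fall into finitely many equivalence
  classes.  If all these sets were non-empty, K\"onig's Lemma would give a
  compatible sequence of classes, and hence a lift over~\(Y_\infty\).  So
  some~\(Y_i\) has the required property.
\end{proof}

\begin{lemma}
  \label{lem:rigid}
  There are a finite partially ordered set~\(Y\) and a diagram~\(T\) on~\(Y\)
  of torsion-free \(\Z_{(p)}\)-modules of finite rank that does not lift
  to~\(h_q\).
\end{lemma}

\begin{proof}
  Take \(Y\) and~\(L\) from Lemma~\ref{lem:finite}.  Adjoin a greatest
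  element~\(\infty\) to~\(Y\) and put \(L_\infty=0\).  Let \(L'=L\oplus\Z\)
  with a constant second summand.  Then \(L'/p\) does not lift to~\(h_{q+1}\)
  either.  Indeed, for a lift~\(\Phi\), the arrows \(\Phi(y)\to\Phi(\infty)\)
  are projections onto direct summands.  So their kernels exist in
  \(h_{q+1}\Mod_\bK\), and they form a lift of~\(L/p\).

  Write \(L'_{yx}\colon L'_x\to L'_y\) for the structure maps.  None of them
  is divisible by~\(p\).  Choose vectors \(v_x\in L'_x\otimes\Z_p\) for
  \(x\in Y\) such that all their coordinates together are algebraically
  independent over~\(\Q\).  Inside \(L'_y\otimes\Q_p\), let
  \[
  W_y=L'_y\otimes\Q+\sum_{w\le y}\Q\cdot L'_{yw}v_w,\qquad
  T_y=W_y\cap(L'_y\otimes\Z_p).
  \]
  These groups form a diagram~\(T\).  Each~\(T_y\) contains~\(L'_y\) and is
  pure in \(L'_y\otimes\Z_p\).  So \(T/p^k\cong L'/p^k\) for all~\(k\).

  We claim that
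  \begin{equation}
    \label{eq:rigid}
    \Hom(T_x,T_y)=\Z_{(p)}\cdot L'_{yx}\qquad\text{for }x\le y.
  \end{equation}
  A homomorphism \(f\colon T_x\to T_y\) extends to a \(\Z_p\)-linear map
  between the \(p\)-adic completions.  Since \(f(L'_x)\subseteq W_y\), it has
  the form
  \[
  f(\xi)=f_0(\xi)+\sum_{w\le y}\lambda_w(\xi)\,L'_{yw}v_w
  \]
  with a rational matrix~\(f_0\) and rational linear forms~\(\lambda_w\).  We
  also have \(f(v_x)\in W_y\).  Compare both sides as polynomials in the
  coordinates of the~\(v_w\).  In degree~\(2\), this gives
  \(\sum_w\lambda_w(v_x)L'_{yw}v_w=0\).  The summands involve different
  monomials, and \(L'_{yw}\neq0\).  So all~\(\lambda_w\) vanish.  In
  degree~\(1\), we find that~\(f_0\) is a rational multiple of~\(L'_{yx}\).
  The factor lies in~\(\Z_{(p)}\) because~\(f\) is \(p\)-integral.  This
  proves~\eqref{eq:rigid}.

  Suppose that~\(T\) lifts to~\(h_q\).  Then it is realised by a functor
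  \(\sk_{q+1}Y\to\Mod_\bK\).  Since~\(q\) is even, \eqref{eq:rigid} shows that
  the obstruction to extending it lies in the ordinary cohomology group
  \(H^{q+2}(Y;\Z_{(p)})\).  This vanishes because~\(Y\) has a greatest
  element.  So~\(T\) is realised over \(\sk_{q+2}Y\).  The cofibre of
  multiplication by~\(p\) on such a realisation gives a lift of
  \(T/p\cong L'/p\) to~\(h_{q+1}\).  This is a contradiction.
\end{proof}

\subsection{From diagrams to finite spaces}

\begin{proof}[Proof of Theorem~\textup{\ref{the:optimal}}]
  Let \(d=n+1\ge2\).  We have a finite partially ordered set~\(Y\) and a
  diagram~\(V\) on it with values in~\(\Class\) that does not lift to~\(h_d\).
  It comes from Lemma~\ref{lem:rigid} in case~(a) and from
  Lemma~\ref{lem:finite} in case~(b).  So~\(V\) is not realised by a functor
  \(\sk_{d+1}Y\to\Mod_\bK\).  Throughout, we use
  Proposition~\ref{pro:spectra} to view objects of~\(\Boot^X_\Class\) as
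  diagrams of \(\bK\)-modules.

  For~(1), let~\(X\) be the set of non-empty chains in~\(Y\) with at most
  \(d+2\) elements, ordered by inclusion.  Then \(\dim X\le d+1\), and the
  nerve of~\(X\) is the subdivision of \(\sk_{d+1}Y\).  A realisation of the
  \(X\)-module \(\tau\mapsto V_{\max\tau}\) would descend along the last
  vertex map to a realisation of~\(V\) over \(\sk_{d+1}Y\).  So there is none.

  For~(2), number the elements of~\(Y\) as \(0,\dotsc,N\), compatibly with the
  order.  This embeds the nerve of~\(Y\) into the simplex~\(\Delta^N\).
  Let~\(X\) be the set of faces of~\(\Delta^N\) of dimension at most~\(d\),
  ordered by inclusion.  Then \(\dim X\le d\).  A diagram on the faces of a
  subcomplex extends by zero to an \(X\)-module.  In this way, we define the
  following even modules:
  \begin{itemize}
  \item \(M_*\) is \(\tau\mapsto V_{\max\tau}\) on the faces of \(\sk_dY\);
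  \item \(M_y\) for \(y\in Y\) is constant with value~\(V_y\) on all of~\(X\);
  \item \(M_{\sigma,y}\) for \(y\in Y\) and a \((d+1)\)-face~\(\sigma\)
    of~\(\Delta^N\) is constant with value~\(V_y\) on the faces
    of~\(\partial\sigma\).
  \end{itemize}
  Let~\(M'\) be their direct sum and let \(M=M'\oplus M'\).

  Suppose that \(F(A)\cong M\) and that all automorphisms of~\(M\) lift
  to~\(A\).  The matrix ring \(\End(M)\) is generated by its units.  So
  \(\End(A)\to\End(M)\) is surjective.  Its kernel is nilpotent because~\(M\)
  has finite projective dimension.  Hence idempotents lift, and they split
  in~\(\Boot^X\).  We get direct summands \(A_*\), \(A_y\), \(A_{\sigma,y}\)
  of~\(A\) that realise the modules above, such that every homomorphism
  between these modules lifts.

  The restriction of~\(A_*\) to the faces of \(\sk_dY\) descends to a functor
  on \(\sk_dY\), and each~\(A_y\) descends to a functor on \(\sk_d\Delta^N\).
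  We keep the same names for these functors.  Put \(E=\Hom\) if~\(d\) is odd
  and \(E=\Ext\) if~\(d\) is even.  The obstruction cocycle of~\(A_*\) has
  coefficients in the bimodule \(E(V_x,V_y)\).  That of~\(A_y\) has constant
  coefficients \(E(V_y,V_y)\).  Let
  \[
  Z=\Bigl\{(\zeta_y)\in\prod_{y\in Y}E(V_y,V_y):
  V_{yx}\circ\zeta_x=\zeta_y\circ V_{yx}\text{ for all }x\le y\Bigr\}.
  \]
  The maps \(V_{yx}\colon M_x\to M_y\) lift.  So~\eqref{eq:o_natural} shows
  that \(\zeta(\sigma)=(o_{A_y}(\sigma))_{y\in Y}\) belongs to~\(Z\).
  Thus~\(\zeta\) is a \((d+1)\)-cocycle on~\(\Delta^N\) with constant
  coefficients~\(Z\).  It is a coboundary because~\(\Delta^N\) is
  contractible.

  Let~\(\sigma\) be a \((d+1)\)-simplex of~\(Y\) from~\(x\) to~\(y\).  The
  canonical maps \(M_*\to M_{\sigma,y}\leftarrow M_y\) lift, and the lift of
  the second one is an equivalence over~\(\partial\sigma\).  We get a natural
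  transformation \(A_*|_{\partial\sigma}\to A_y|_{\partial\sigma}\) that
  induces \(V_{yx}\) at~\(x\) and the identity at~\(y\).
  By~\eqref{eq:o_natural},
  \[
  o_{A_*}(\sigma)=\zeta(\sigma)_y\circ V_{yx}.
  \]
  By the definition of~\(Z\), the maps \(Z\to E(V_x,V_y)\),
  \((\zeta_w)\mapsto\zeta_y\circ V_{yx}\), form a homomorphism of bimodules
  over~\(Y\).  So~\(o_{A_*}\) is the image of a coboundary under a cochain
  map, and hence a coboundary.  After a modification on the \(d\)-simplices,
  \(A_*\) therefore extends to \(\sk_{d+1}Y\).  This contradicts the choice
  of~\(V\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{Lectures on generalised cohomology},
  Lecture Notes in Math. 99, Springer, 1969, 1--138.

\bibitem{ABM} C.~Ausoni, H.~\"O. Bay{\i}nd{\i}r and T.~Moulinos,
  \emph{Adjunction of roots, algebraic K-theory and chromatic redshift},
  arXiv:2211.16929.

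\bibitem{Bentmann} R.~Bentmann, \emph{Homotopy-theoretic E-theory and
  \(n\)-order}, arXiv:1302.6924.

\bibitem{BM} R.~Bentmann and R.~Meyer, \emph{A more general method to classify
  up to equivariant KK-equivalence}, Doc. Math. 22 (2017); arXiv:1405.6512.

\bibitem{Bousfield} A.~K. Bousfield, \emph{On the homotopy theory of K-local
  spectra at an odd prime}, Amer. J. Math. 107 (1985).

\bibitem{Bunke} U.~Bunke, \emph{E-theory of \(X\)-\(\Cst\)-algebras and
  functor formalisms}, arXiv:2605.19863.

\bibitem{Carlsson} G.~Carlsson, \emph{A counterexample to a conjecture of
  Steenrod}, Invent. Math. 64 (1981).

\bibitem{Corner} A.~L.~S. Corner, \emph{Every countable reduced torsion-free
  ring is an endomorphism ring}, Proc. London Math. Soc. (3) 13 (1963).

\bibitem{DEKM} I.~Dell'Ambrogio, H.~Emerson, T.~Kandelaki and R.~Meyer,
  \emph{A functorial equivariant K-theory spectrum and an equivariant
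  Lefschetz formula}, preprint, 2011.

\bibitem{DKS} W.~G. Dwyer, D.~M. Kan and J.~H. Smith, \emph{Homotopy
  commutative diagrams and their realizations}, J. Pure Appl. Algebra 57
  (1989).

\bibitem{Gabe} J.~Gabe, \emph{Classification of
  \(\mathcal O_\infty\)-stable \(\Cst\)-algebras}, Mem. Amer. Math. Soc. 293
  (2024).

\bibitem{GS} J.~Gabe and G.~Szab\'o, \emph{The dynamical Kirchberg--Phillips
  theorem}, Acta Math. 232 (2024).

\bibitem{GH} D.~Gepner and R.~Haugseng, \emph{Enriched \(\infty\)-categories
  via non-symmetric \(\infty\)-operads}, Adv. Math. 279 (2015).

\bibitem{HK} N.~Higson and G.~Kasparov, \emph{E-theory and KK-theory for
  groups which act properly and isometrically on Hilbert space}, Invent. Math.
  144 (2001).

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Kerodon} J.~Lurie, \emph{Kerodon},
  \url{https://kerodon.net/tag/02MC}.

\bibitem{Rotation} J.~Lurie, \emph{Rotation invariance in algebraic K-theory},
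  preprint, 2015.

\bibitem{Meyer} R.~Meyer, \emph{A more general method to classify up to
  equivariant KK-equivalence II: Computing obstruction classes},
  arXiv:1809.08570.

\bibitem{Meyer:Actions} R.~Meyer, \emph{On the classification of group actions
  on \(\Cst\)-algebras up to equivariant KK-equivalence}, arXiv:1906.11163.

\bibitem{MN:BC} R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via
  localisation of categories}, Topology 45 (2006).

\bibitem{MN:Bootstrap} R.~Meyer and R.~Nest, \emph{\(\Cst\)-algebras over
  topological spaces: the bootstrap class}, arXiv:0712.1426.

\bibitem{MN:Homology} R.~Meyer and R.~Nest, \emph{Homological algebra in
  bivariant K-theory and other triangulated categories.~I},
  arXiv:math/0702146.

\bibitem{Patchkoria} I.~Patchkoria, \emph{The derived category of complex
  periodic K-theory localized at an odd prime}, Adv. Math. 309 (2017).

\bibitem{PP} I.~Patchkoria and P.~Pstr\k{a}gowski, \emph{Adams spectral
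  sequences and Franke's algebraicity conjecture}, arXiv:2110.03669.

\bibitem{Wolbert} J.~J. Wolbert, \emph{Classifying modules over K-theory
  spectra}, J. Pure Appl. Algebra 124 (1998).

\end{thebibliography}

\end{document}
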